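\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=$(\arabic*)$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\umcm}{\underline{mcm}}

\begin{document}

\title{A short proof of the skew Kn\"orrer periodicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian Koszul Artin-Schelter regular algebra with a regular central element $z\in A_2$, and let $B$ be a graded double Ore extension of $A$. Liu, Shen and Wang described the stable category of graded maximal Cohen-Macaulay modules over $B/(z+y_1^2+y_2^2)$ through a twisted matrix algebra or a twisted direct product built on the Clifford deformation $C_{A^!}(z)$. We give a short proof of both descriptions. By a dimension count, the Clifford deformation of $B^!$ is the product, in either order, of $C_{A^!}(z)$ and a four-dimensional algebra. The twisting systems and semi-trivial extensions can then be read off from this product, and their axioms follow from its associativity.
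\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $0$. Unadorned tensor products are taken over $\kk$.

Kn\"orrer \cite{K} showed that adding the squares of two new variables to the equation of a hypersurface does not change its stable category of maximal Cohen-Macaulay modules. Noncommutative versions were proved in \cite{CKMW,HY,MU}. They apply to a \emph{noncommutative quadric hypersurface} $A/(z)$, where $A$ is a noetherian Koszul Artin-Schelter regular algebra and $z\in A_2$ is regular and central. By the work of Smith and Van den Bergh \cite{SV} and of He and Ye \cite{HY}, the graded stable category $\umcm A/(z)$ is determined by a finite dimensional $\Z_2$-graded algebra, the Clifford deformation $C_{A^!}(z)$. He, Ma and Ye \cite{HMY} used this algebra to extend the periodicity theorem to tensor products.

Liu, Shen and Wang \cite{LSW} allowed the new variables not to commute with $A$, by adjoining them through a double Ore extension \cite{ZZ}. We reprove their two main theorems, whose common hypothesis is the following.
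\begin{enumerate}[label=(H)]
\item $A$ is a noetherian Koszul Artin-Schelter regular algebra, and $0\neq z\in A_2$ is regular and central. The algebra $B=A_{\{p_{12},0\}}[y_1,y_2;\sigma]$ is a noetherian $\Z$-graded double Ore extension with $p_{12}=\pm1$ and $\deg y_1=\deg y_2=1$, in which $q=z+y_1^2+y_2^2$ is central.
\end{enumerate}
Put $E=C_{A^!}(z)$ and $C=C_{B^!}(q)$. The constructions appearing below are recalled in Sections 1 and 2.

\begin{theorem}[{\cite[Theorem 0.1]{LSW}}; see Theorems \ref{thm: matrix} and \ref{thm: corner}]\label{main +}
Assume {\rm(H)} with $p_{12}=1$.
\begin{enumerate}
\item For some twisting system $\Theta$ of $M_2(E)$, the $\Z_2$-graded algebras $C$ and ${}^\Theta M_2(E)$ are isomorphic.
\item There are a $\Z_2$-graded subalgebra $S\subseteq E$, a subspace $M\subseteq E$ carrying a $\Z_2$-graded $S$-bimodule structure, and a semi-trivial extension $\Lambda=S\ltimes_\psi M(1)$, with triangle equivalences
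\[
\umcm B/(q)\cong D^b(\gr_{\Z_2}{}^\Theta M_2(E))\cong D^b(\module {}^\Theta M_2(E)_0)\cong D^b(\gr_{\Z_2}\Lambda).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.2]{LSW}}; see Theorem \ref{thm: minus}]\label{main -}
Assume {\rm(H)} with $p_{12}=-1$.
\begin{enumerate}
\item There are a twisted direct product $\Gamma$ of $E\times E$ and a $\Z_2$-graded automorphism $\mu$ of $\Gamma$ such that $C$ is isomorphic, as a $\Z_2$-graded algebra, to a semi-trivial extension $\Gamma\ltimes_\psi({}_\mu\Gamma(1))$.
\item The pair $\nu=\{\nu_0=\id,\nu_1=\mu\}$ is a left Zhang-twisting system of $\Gamma$, and there are triangle equivalences
\[
\umcm B/(q)\cong D^b\bigl(\gr_{\Z_2}\Gamma\ltimes_\psi({}_\mu\Gamma(1))\bigr)\cong D^b(\module{}^\nu\Gamma).
\]
\end{enumerate}
\end{theorem}

The proof in \cite{LSW}, the only earlier one known to us, constructs these algebras first and compares them with $C$ afterwards. It dualizes $\sigma$, derives quadratic identities among the entries of the dual, writes down the twisting systems and their inverses, and checks the axioms by computation, separately for each sign. The construction of $\Lambda$ then requires nine groups of identities among four auxiliary operators \cite[Lemma 4.6]{LSW}.

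We go in the opposite direction and find every object inside $C$, which is already known to be associative. The elements $u_1,u_2$ dual to $y_1,y_2$ generate a four-dimensional subalgebra $K$, and a dimension count shows that the multiplication maps
\[
K\otimes E\longrightarrow C\longleftarrow E\otimes K
\]
are bijective. A twisting system records how elements of $E$ move past a basis of $K$. If $p_{12}=1$, then $K=M_2(\kk)$ and $\Lambda$ is a corner of $C$. If $p_{12}=-1$, then $K_0=\kk\times\kk$, the algebra $\Gamma$ is $K_0E$, and $\mu$ is conjugation by $u_1$. The argument uses no identity among the entries of $\sigma$, and it produces the same objects as \cite{LSW} (Remarks \ref{rem: theta}, \ref{rem: corner} and \ref{rem: mu}).

The ingredients have the following origins. The two bijections occur in the proof of \cite[Lemma 3.4]{LSW}, where they serve to compare global dimensions; the untwisted case is \cite[Lemma 2.4]{HMY}. The matrices and the idempotent of Section 4 are also those of \cite{LSW}. That a factorization of an algebra gives a twisting map is the basic principle of twisted tensor products \cite{CSV}. Its form in coordinates can be found in \cite[Proposition 1.3]{Ar}, and the factor $\kk\times\kk$ is studied in \cite{Ci}. Our contribution is to deduce both theorems from the factorization alone. No result of \cite{LSW} is assumed. Apart from textbook facts, we quote only general results that \cite{LSW} also quotes: Theorem \ref{thm: HY} below, and the fact that $B$ is Koszul and Artin-Schelter regular.

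Section 1 fixes notation. Section 2 derives twisting systems from a factorization, and Section 3 establishes the factorization of $C$. Theorem \ref{main +} is proved in Section 4 and Theorem \ref{main -} in Section 5.

\section{Preliminaries}

Let $D$ be a finite dimensional $\Z_2$-graded algebra. We denote by $\module D$ and $\gr_{\Z_2}D$ its categories of finitely generated right modules and finitely generated graded right modules. The shift of a graded module or bimodule is given by $N(1)_n=N_{n+1}$. If $e\in D_0$ is an idempotent with $DeD=D$, then the Morita equivalence $N\mapsto Ne$, its quasi-inverse $-\otimes_{eDe}eD$, and their unit and counit all respect gradings. Hence
\begin{equation}\label{eq: morita}
\gr_{\Z_2}D\cong\gr_{\Z_2}eDe.
\end{equation}

For a graded automorphism $\mu$ of $D$, let ${}_\mu D$ be the bimodule $D$ with actions $a\cdot c\cdot a'=\mu(a)ca'$. If $\mu^2=\id$, then the maps $\nu_n=\mu^n$, $n\in\Z_2$, satisfy $\nu_l(\nu_n(a)c)=\nu_{n+l}(a)\nu_l(c)$, so they form a \emph{left Zhang-twisting system} $\nu$ \cite[Section 4]{Z}. The twisted algebra ${}^\nu D$ is the space $D$ with the product $a*c=\mu^n(a)c$ for $c\in D_n$.

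Let $A=T(V)/(R)$ be a Koszul algebra. We pair tensor products of dual spaces factor by factor, without signs. The Koszul dual is $A^!=T(V^*)/(R^\perp)$, and the Hilbert series satisfy
\begin{equation}\label{eq: hilbert}
H_{A^!}(t)H_A(-t)=1
\end{equation}
(see \cite[Chapter 2]{PP}). If $z\in A_2$ is central and $\hat z\in V\otimes V$ is any lift of $z$, the \emph{Clifford deformation} is
\[
C_{A^!}(z)=T(V^*)/(r-r(\hat z): r\in R^\perp).
\]
It is $\Z_2$-graded, with $V^*$ in degree $1$. We write $\umcm$ for the stable category of $\Z$-graded maximal Cohen-Macaulay modules.

\begin{theorem}[{\cite[Proposition 2.2, Theorem 5.1 and its proof]{HY}}]\label{thm: HY}
Let $A$ be a noetherian Koszul Artin-Schelter regular algebra, and let $0\ne z\in A_2$ be regular and central. Then
\begin{enumerate}
\item $\dim C_{A^!}(z)=\dim A^!<\infty$;
\item there are triangle equivalences
\[
\umcm A/(z)\cong D^b(\gr_{\Z_2}C_{A^!}(z))\cong D^b(\module C_{A^!}(z)_0).
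\]
\end{enumerate}
\end{theorem}

Finally, let $S$ be a $\Z_2$-graded algebra and $N$ a graded $S$-bimodule. Let $\psi:N\otimes_SN\to S$ be a graded bimodule map with $\psi(n\otimes n')n''=n\psi(n'\otimes n'')$. The \emph{semi-trivial extension} $S\ltimes_\psi N$ \cite{Pa} is the graded space $S\oplus N$ with the product
\[
(s,n)(s',n')=(ss'+\psi(n\otimes n'),\ sn'+ns').
\]
Such extensions are recognized by the following well-known observation.

\begin{lemma}\label{lem: semi-trivial}
Let a $\Z_2$-graded algebra $D$ be the direct sum of graded subspaces $D^0\ni1$ and $D^1$, with $D^iD^j\subseteq D^{i+j}$ for $i,j\in\Z_2$. Then $D=D^0\ltimes_\psi D^1$, where the actions and $\psi$ are given by the product of $D$.
\end{lemma}
\begin{proof}
The conditions on the actions and on $\psi$ are instances of associativity in $D$. Expanding $(s+n)(s'+n')$ gives the formula for the product.
\end{proof}

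\section{Twisted structures from factorizations}

In this section we treat twisted matrix algebras and twisted direct products together. Let $L=\bigoplus_{i\in G}L_i$ be one of the following graded algebras:
\begin{itemize}
\item $L=M_2(\kk)$ with $G=\Z_2$, where $L_0$ is the diagonal and $L_1$ the anti-diagonal;
\item $L=L_0=\kk\times\kk$ with $G=\{0\}\subseteq\Z_2$.
\end{itemize}
For each $i\in G$, fix a basis $b^{(i)}_1,b^{(i)}_2$ of $L_i$ consisting of units, and define scalars by $b^{(i)}_sb^{(i')}_t=\sum_r l^{(ii')}_{rst}b^{(i+i')}_r$. The indices $j,j',r,s,t$ run over $\{1,2\}$. Let $E$ be any $\Z_2$-graded algebra, so that $L\otimes E$ is $M_2(E)$ or $E\times E$.

\begin{definition}[{\cite[Definitions 2.6 and 2.13]{LSW}}]\label{def: twisting}
For $i\in G$, let $\theta^{(i)}:E\to M_2(E)$ be a linear map whose entries $\theta^{(i)}_{sj}$ preserve degrees. These maps and the chosen basis form a \emph{twisting system} $\Theta$ of $L\otimes E$ if the following hold for all indices and all $x,x'\in E$.
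\begin{enumerate}[label=(T\arabic*)]
\item $\theta^{(i)}(1)\in GL_2(\kk)$.
\item $\theta^{(i)}$ is \emph{$t$-invertible}: there is $\varphi^{(i)}:E\to M_2(E)$ with
\[
\sum_s\varphi^{(i)}_{sj}\theta^{(i)}_{sj'}=\delta_{jj'}\id_E=\sum_s\theta^{(i)}_{j's}\varphi^{(i)}_{js}.
\]
\item $\displaystyle\sum_{s,t}l^{(ii')}_{rst}\,\theta^{(i')}_{tj'}\bigl(\theta^{(i)}_{sj}(x)x'\bigr)=\sum_{s,t}l^{(ii')}_{sjt}\,\theta^{(i+i')}_{rs}(x)\,\theta^{(i')}_{tj'}(x')$.
\end{enumerate}
We write ${}^\Theta(L\otimes E)$ for the space $L\otimes E$, graded by total degree, with the product
\begin{equation}\label{eq: star}
(b\otimes x)\star(b^{(i)}_j\otimes x')=\sum_s b\,b^{(i)}_s\otimes\theta^{(i)}_{sj}(x)x'\qquad(b\in L).
\end{equation}
It is the \emph{twisted matrix algebra} ${}^\Theta M_2(E)$ in the first case, and a \emph{twisted direct product} of $E\times E$ in the second.
\end{definition}

The next lemma is the principle of \cite{CSV}, written in these coordinates.

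\begin{lemma}\label{lem: twisting}
Let $D$ be a $\Z_2$-graded algebra containing $L$ and $E$ as graded subalgebras. Suppose that the multiplication maps $L\otimes E\to D$ and $E\otimes L\to D$ are bijective, and that $L_iE=EL_i$ for all $i\in G$. Then the rule
\begin{equation}\label{eq: move}
x\,b^{(i)}_j=\sum_s b^{(i)}_s\,\theta^{(i)}_{sj}(x)\qquad(x\in E)
\end{equation}
defines a twisting system $\Theta$, and ${}^\Theta(L\otimes E)\cong D$ as $\Z_2$-graded algebras.
\end{lemma}
\begin{proof}
The graded $E$-bimodule $L_iE=EL_i$ is free on $b^{(i)}_1,b^{(i)}_2$ on each side. Hence \eqref{eq: move} and the opposite rule $b^{(i)}_jx=\sum_s\varphi^{(i)}_{js}(x)b^{(i)}_s$ define maps $\theta^{(i)},\varphi^{(i)}:E\to M_2(E)$ whose entries preserve degrees. They give the matrices of left and right multiplication by $x$, so they are unital algebra homomorphisms. This proves (T1). Substituting each rule into the other gives (T2). The two sides of (T3) are the right coefficients of $b^{(i+i')}_r$ in the two equal elements
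\begin{align*}
\bigl(x\,b^{(i)}_jx'\bigr)b^{(i')}_{j'}&=\sum_{s,t}b^{(i)}_sb^{(i')}_t\,\theta^{(i')}_{tj'}\bigl(\theta^{(i)}_{sj}(x)x'\bigr),\\
x\,b^{(i)}_j\bigl(x'b^{(i')}_{j'}\bigr)&=\sum_{s,t}l^{(ii')}_{sjt}\,x\,b^{(i+i')}_s\,\theta^{(i')}_{tj'}(x').
\end{align*}
Finally, by \eqref{eq: move}, the graded bijection $L\otimes E\to D$ carries \eqref{eq: star} to the product of $D$. In particular, $\star$ is associative and unital.
\end{proof}

\section{Clifford deformations for double Ore extensions}

From now on we assume (H). Write $A=T(V)/(R)$, $p=p_{12}$, $E=C_{A^!}(z)$ and $C=C_{B^!}(q)$. We need two properties of $B$, both contained in the definition of a double Ore extension \cite[Definition 1.3 and Convention 1.6]{ZZ}. First,
\begin{equation}\label{eq: ore}
y_2y_1=p\,y_1y_2,\qquad y_ia=\sigma_{i1}(a)y_1+\sigma_{i2}(a)y_2\quad(a\in A,\ i=1,2),
\end{equation}
where the $\sigma_{ij}$ are graded linear maps. Second, the monomials $y_1^my_2^n$ form a basis of $B$ both as a left and as a right $A$-module.

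A double Ore extension of this form is Koszul when $A$ is \cite[Theorem 2.1]{ZVZ}, and Artin-Schelter regular when $A$ is \cite[Theorem 0.2]{ZZ}.

\begin{lemma}\label{lem: dimension}
The element $q$ is regular, so Theorem \ref{thm: HY} applies to $(B,q)$. Moreover, $\dim C=4\dim E$.
\end{lemma}
\begin{proof}
The elements $y_1,y_2$ generate a skew polynomial ring $J$, which is a domain, and $B=A\otimes J$ as a right $J$-module. By \eqref{eq: ore}, $B$ is also graded by the degree in $y_1,y_2$. If $c\neq0$ has top component $c'$ for this grading, then $cq$ has top component $c'(y_1^2+y_2^2)\neq0$. As $q$ is central, it is regular.

Since $H_B(t)=H_A(t)(1-t)^{-2}$, formula \eqref{eq: hilbert} gives $H_{B^!}(t)=(1+t)^2H_{A^!}(t)$. Put $t=1$ and apply Theorem \ref{thm: HY}(1).
\end{proof}

Let $Y=\kk y_1\oplus\kk y_2$, and let $u_1,u_2$ be the dual basis of $Y^*$. Inside $C$, set
\[
w=u_1u_2,\qquad K_0=\kk1+\kk w,\qquad K_1=\kk u_1+\kk u_2,\qquad K=K_0\oplus K_1.
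\]

\begin{proposition}\label{prop: factorization}
\begin{enumerate}
\item $K$ is a graded subalgebra of $C$ with basis $1,w,u_1,u_2$, and
\begin{equation}\label{eq: K}
u_1^2=u_2^2=1,\qquad u_2u_1=-p\,u_1u_2.
\end{equation}
\item $E$ is the graded subalgebra of $C$ generated by $V^*$, and the multiplication maps $K\otimes E\to C$ and $E\otimes K\to C$ are bijective.
\item $K_iE=EK_i$ for $i\in\Z_2$. Consequently, the graded subspaces $C^i=K_iE$ satisfy $C=C^0\oplus C^1$ and $C^iC^j\subseteq C^{i+j}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Multiplication embeds both $Y\otimes V$ and $V\otimes Y$ in $B$. By \eqref{eq: ore} we have $YV\subseteq VY$, and equality holds by dimension. So we obtain an isomorphism
\[
\tau:Y\otimes V\to V\otimes Y,\qquad y_i\otimes v\mapsto\textstyle\sum_j\sigma_{ij}(v)\otimes y_j.
\]
The algebra $B$ is quadratic with $B_1=V\oplus Y$ and $B_2=A_2\oplus J_2\oplus VY$. Hence its space of relations is
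\[
R\ \oplus\ \kk(y_2\otimes y_1-p\,y_1\otimes y_2)\ \oplus\ \{\alpha-\tau(\alpha):\alpha\in Y\otimes V\}.
\]
Take the orthogonal complement and evaluate it on the lift $\hat z+y_1\otimes y_1+y_2\otimes y_2$ of $q$. We find that $C$ is generated by $V^*$ and $Y^*$ subject to the relations of $E$, the relations \eqref{eq: K}, and
\begin{equation}\label{eq: mixed}
\beta=-\tau^*(\beta)\qquad(\beta\in V^*\otimes Y^*).
\end{equation}
Thus $K$ is a subalgebra with $K_0=K_1K_1$, and there is a graded homomorphism $E\to C$ whose image $\bar E$ is generated by $V^*$.

As $\tau^*:V^*\otimes Y^*\to Y^*\otimes V^*$ is bijective, \eqref{eq: mixed} gives $V^*K_1=K_1V^*$ in $C$. Therefore $\bar EK_1=K_1\bar E$, and then $\bar EK_0=K_0\bar E$. So $K\bar E=\bar EK$ is a subalgebra containing the generators of $C$, and the maps $K\otimes E\to C$ and $E\otimes K\to C$ are surjective. Since $\dim K\leq4$ and $\dim C=4\dim E$, both maps are bijective and $\dim K=4$. In particular $E\to\bar E$ is an isomorphism, and all the assertions follow.
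\end{proof}

Subscripts will refer to the $\Z_2$-grading of the Clifford deformation, and superscripts to the decomposition in (3). We use the following basis of $K$, whose members are units by \eqref{eq: K}:
\begin{equation}\label{eq: basis}
b^{(0)}_1=1,\qquad b^{(0)}_2=w,\qquad b^{(1)}_1=u_1,\qquad b^{(1)}_2=u_2.
\end{equation}
The remarks in this and the next two sections recover the formulas of \cite{LSW}. The proofs of the theorems do not depend on them.

\begin{remark}\label{rem: theta}
For either sign of $p$, rule \eqref{eq: move} for the basis \eqref{eq: basis} defines algebra homomorphisms $\theta^{(0)},\theta^{(1)}:E\to M_2(E)$. Relation \eqref{eq: mixed} reads $v^*u_j=-\sum_su_s\sigma^*_{sj}(v^*)$ for $v^*\in V^*$. Let $\xi_{-1}$ act on $E_n$ by $(-1)^n$. Then $\sigma^!=\theta^{(1)}\xi_{-1}$ is the algebra homomorphism that extends $(\sigma^*_{sj})$ from $V^*$ to $E$. Expanding $xw=\sum_{s,t}u_su_t\,\theta^{(1)}_{t2}\theta^{(1)}_{s1}(x)$, we get
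\[
\theta^{(0)}=\begin{pmatrix}\id&\sigma^!_{12}\sigma^!_{11}+\sigma^!_{22}\sigma^!_{21}\\[2pt]
0&\sigma^!_{22}\sigma^!_{11}-p\,\sigma^!_{12}\sigma^!_{21}\end{pmatrix},\qquad
\theta^{(1)}=\sigma^!\xi_{-1}.
\]
These are the maps of \cite[(4.2) and (5.1)]{LSW}.
\end{remark}

\section{The skew periodicity theorem with $p_{12}=1$}

Let $p=1$. The matrices
\[
u_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad u_2=\begin{pmatrix}0&\ii\\-\ii&0\end{pmatrix}
\]
satisfy \eqref{eq: K} and span the anti-diagonal. They identify $K$ with the graded algebra $M_2(\kk)$ of Section 2.

\begin{theorem}\label{thm: matrix}
Rule \eqref{eq: move} for the basis \eqref{eq: basis} defines a twisting system $\Theta$ of $M_2(E)$, and $C\cong{}^\Theta M_2(E)$ as $\Z_2$-graded algebras.
\end{theorem}
\begin{proof}
By Proposition \ref{prop: factorization}, Lemma \ref{lem: twisting} applies with $D=C$ and $L=K$.
\end{proof}

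Consider the matrix units $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)\in K_0$ and $f=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in K_1$, and put
\[
S=\{x\in E: exe=ex\},\qquad M=\{x\in E: fxe=fx\}.
\]
These are graded subspaces of $E$, because $e$ is even and $f$ is odd.

\begin{theorem}\label{thm: corner}
The space $S$ is a subalgebra of $E$, the space $M$ is a graded $S$-bimodule, and $eCe$ is isomorphic as a $\Z_2$-graded algebra to a semi-trivial extension $\Lambda=S\ltimes_\psi M(1)$. The equivalences of Theorem \ref{main +}{\rm(2)} hold for this $\Lambda$.
\end{theorem}
\begin{proof}
Since $eK_0=\kk e$ and $eK_1=\kk f$, we have $eC^0=eE$ and $eC^1=fE$. The space $eC^ie$ consists of the elements $c\in eC^i$ with $ce=c$, so
\[
eC^0e=eS,\qquad eC^1e=fM.
\]
By Lemma \ref{lem: semi-trivial}, $eCe$ is a semi-trivial extension of the algebra $eS$ by the bimodule $fM$.

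The maps $x\mapsto ex$ and $x\mapsto fx$ are injective on $E$ by Proposition \ref{prop: factorization}(2). Clearly $1\in S$. For $s,s'\in S$, the element $ess'=(es)(es')$ lies in the algebra $eS$, whence $ss'\in S$. Thus $S$ is a subalgebra, and $s\mapsto es$ is an isomorphism of graded algebras $S\to eS$. As $f$ is odd, $m\mapsto fm$ is an isomorphism of graded spaces $M(1)\to fM$. Transporting the bimodule structure and the pairing along these two maps gives $eCe\cong S\ltimes_\psi M(1)$.

Finally, $1\in KeK\subseteq CeC$, so $\gr_{\Z_2}C\cong\gr_{\Z_2}\Lambda$ by \eqref{eq: morita}. The remaining equivalences follow from Theorem \ref{thm: HY}(2) for $(B,q)$ and Theorem \ref{thm: matrix}.
\end{proof}

\begin{remark}\label{rem: corner}
Define linear operators on $E$ by
\[
exe=e\,\Xi_1(x),\quad fxe=f\,\Xi_2(x),\quad exf=f\,\Phi_1(x),\quad fxf=e\,\Phi_2(x).
\]
Then $S$ and $M$ are the fixed spaces of $\Xi_1$ and $\Xi_2$. The transported structure is $s\cdot m\cdot s'=\Phi_1(s)ms'$ and $\psi(m\otimes m')=\Phi_2(m)m'$. Substituting $e=\frac12(1+\ii\,w)$ and $f=\frac12(u_1-\ii\,u_2)$ to the right of $x$ and applying \eqref{eq: move} yields
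\[
\Xi_{1,2}=\tfrac12\bigl(\id+\ii\,\theta^{(0)}_{12}\pm\theta^{(0)}_{22}\bigr),\qquad
\Phi_{1,2}=\tfrac12\bigl(\theta^{(1)}_{11}-\ii\,\theta^{(1)}_{12}\pm(\ii\,\theta^{(1)}_{21}+\theta^{(1)}_{22})\bigr),
\]
with the upper sign for the index $1$. So $\Lambda$ is the algebra of \cite[Theorem 4.8]{LSW}.
\end{remark}

\begin{example}
Suppose that $\sigma_{11}=\sigma_{22}$ and $\sigma_{12}=\sigma_{21}=0$. Then $xu_j=u_j\rho(x)$ for $j=1,2$ and a single map $\rho:E\to E$, and $u_1^2=1$ forces $\rho^2=\id$. Hence $w$, and with it $e$, commutes with $E$. So $S=E$ and $M=0$, and we recover the periodicity $\umcm B/(q)\cong\umcm A/(z)$ of \cite{HY,MU}; compare \cite[Example 4.9]{LSW}.
\end{example}

\section{The skew periodicity theorem with $p_{12}=-1$}

Let $p=-1$, and write $u=u_1$. Put
\[
\Gamma=C^0=K_0E,\qquad \mu(a)=uau\quad(a\in\Gamma).
\]
Since $u\in C^1$ is homogeneous and $u^2=1$, the map $\mu$ is a graded automorphism of $\Gamma$ with $\mu^2=\id$. In particular, $\nu=\{\id,\mu\}$ is a left Zhang-twisting system of $\Gamma$.

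\begin{theorem}\label{thm: minus}
\begin{enumerate}
\item The algebra $\Gamma$ is a twisted direct product of $E\times E$, and $C\cong\Gamma\ltimes_\psi({}_\mu\Gamma(1))$ as $\Z_2$-graded algebras, where $\psi(c\otimes c')=\mu(c)c'$.
\item $C_0\cong{}^\nu\Gamma$, and the equivalences of Theorem \ref{main -}{\rm(2)} hold.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{eq: K} we have $w^2=1$, so $1\mapsto(1,1)$ and $w\mapsto(1,-1)$ identify $K_0$ with $\kk\times\kk$. By Proposition \ref{prop: factorization}, Lemma \ref{lem: twisting} applies with $D=\Gamma$ and $L=K_0$. This proves the first assertion.

As $u$ is odd and $u^2=1$, the map $c\mapsto uc$ is an isomorphism of graded spaces $\Gamma(1)\to C^1$. For $a,a',c,c'\in\Gamma$ we have
\[
a(uc)a'=u\,\mu(a)ca',\qquad (uc)(uc')=\mu(c)c'.
\]
Thus $C^1\cong{}_\mu\Gamma(1)$ as a graded bimodule, and the product $C^1\otimes_\Gamma C^1\to\Gamma$ becomes $\psi$. Now apply Lemma \ref{lem: semi-trivial}.

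(2) We have $C_0=\Gamma_0\oplus u\Gamma_1$, so sending $a\in\Gamma_m$ to $u^ma$ defines a linear bijection ${}^\nu\Gamma\to C_0$. It is an algebra isomorphism, because
\[
(u^ma)(u^nc)=u^{m+n}\mu^n(a)c=u^{m+n}(a*c)\qquad(a\in\Gamma_m,\ c\in\Gamma_n).
\]
The equivalences now follow from (1) and Theorem \ref{thm: HY}(2) for $(B,q)$.
\end{proof}

\begin{remark}\label{rem: mu}
The twisting system of $\Gamma$ is given by the map $\theta^{(0)}$ of Remark \ref{rem: theta}. Moreover, $\mu(w)=w$, and for $x\in E$,
\[
\mu(x)=u_1(xu_1)=\sigma^!_{11}\xi_{-1}(x)+w\,\sigma^!_{21}\xi_{-1}(x).
\]
So $\mu$ is the automorphism of \cite[Lemma 5.7]{LSW}.
\end{remark}

\end{document}
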